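# A short proof of Meinrenken's classification of Dirac actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meinrenken classified the Dirac actions of a Dirac Lie group $H$ on homogeneous spaces $H/K$, and extended Lu's Lie algebroid to arbitrary Dirac actions. We give a short direct proof of both results, as the two extreme cases of one theorem about actions on $H\times_K S$. The main step is an integrability criterion. On $H\times S$, the graph of an action is spanned by two families of sections. If the first is closed under the Courant bracket, then so is the second, and the graph is involutive.

## 1. Introduction

### 1.1 Definitions

We follow [M]. A *Courant algebroid* is a vector bundle $\mathbb P\to M$ with a metric (a nondegenerate symmetric form), an anchor $a:\mathbb P\to TM$, and a bracket on sections, such that each $[\![\sigma,\cdot]\!]$ is a derivation of the bracket and

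$$a(\sigma_1)\langle\sigma_2,\sigma_3\rangle=\langle[\![\sigma_1,\sigma_2]\!],\sigma_3\rangle+\langle\sigma_2,[\![\sigma_1,\sigma_3]\!]\rangle,\tag{C1}$$

$$[\![\sigma_1,\sigma_2]\!]+[\![\sigma_2,\sigma_1]\!]=a^*d\langle\sigma_1,\sigma_2\rangle.\tag{C2}$$

Adjoints are taken using the metric. We use the usual consequences of the axioms: the Leibniz rule holds, $a$ preserves brackets, $aa^*=0$, and $[\![a^*d\chi,\cdot]\!]=0$ for functions $\chi$. A bar reverses the sign of the metric, and $\mathbb TM=TM\oplus T^*M$ is the standard Courant algebroid.

Let $R\subseteq\mathbb P|_Z$ be a Lagrangian subbundle along a submanifold $Z$. We call $R$ *anchored* if $a(R)\subseteq TZ$, and *involutive* if the sections of $\mathbb P$ that restrict to sections of $R$ are closed under the bracket. A *Manin pair* $(\mathbb P,L)$ consists of $\mathbb P$ and an involutive Lagrangian subbundle $L$ along all of $M$.

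A *Courant morphism* $\mathbb P_1\dashrightarrow\mathbb P_2$ over a map $\Phi$ is an anchored involutive Lagrangian subbundle $R\subseteq\mathbb P_2\times\overline{\mathbb P}_1$ along the graph of $\Phi$. We write $y_1\sim y_2$ for $(y_2,y_1)\in R$. It is a *Dirac morphism* $(\mathbb P_1,L_1)\dashrightarrow(\mathbb P_2,L_2)$ if the following holds.

**(Dir)** Each element of $(L_2)_{\Phi(m)}$ is related to exactly one element of $(L_1)_m$.

A *Dirac Lie group* is a Manin pair $(\mathbb A,E)$ over a Lie group $H$, with an associative multiplication and a two-sided unit that are Dirac morphisms over those of $H$. A *Dirac action* is a Dirac morphism $(\mathbb A,E)\times(\mathbb P,L)\dashrightarrow(\mathbb P,L)$ over an $H$-action that satisfies the associativity and unit laws.

We fix a Dirac Lie group throughout. Its *Dirac–Manin triple* consists of a Lie algebra $\mathfrak d=\mathfrak h\oplus\mathfrak g$, an action $\operatorname{Ad}$ of $H$ on $\mathfrak d$, and an invariant element $\beta\in\operatorname{Sym}^2\mathfrak d$. We construct it in Section 5.

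For an action on $M$, put $\tau_M(m)=\frac{d}{dr}\big|_0\exp(r\tau)m$. A *$K$-equivariant Courant algebroid* over a $K$-manifold $S$ is a Courant algebroid $\mathbb N$ with a lift of the action by automorphisms and an equivariant linear map $j:\mathfrak k\to\Gamma(\mathbb N)$, the *generators*, such that

$$\langle j\kappa,j\kappa\rangle=0,\qquad a(j\kappa)=-\kappa_S,\qquad [\![j\kappa,\sigma]\!]=\tfrac{d}{dr}\big|_0\exp(r\kappa)\sigma .$$

A Manin pair $(\mathbb N,U)$ is *$K$-equivariant* if, in addition, $U$ is $K$-invariant and contains the generators.

For a Lie algebra $\mathfrak l$, let $\mathfrak X(S,\mathfrak l)=\mathfrak X(S)\ltimes C^\infty(S,\mathfrak l)$, with bracket

$$[(X,\phi),(Y,\chi)]=([X,Y],\ [\phi,\chi]+X\chi-Y\phi).$$

A bundle map $f:\mathbb N\to\mathfrak l$ is *compatible with brackets* if $(a,f):\Gamma(\mathbb N)\to\mathfrak X(S,\mathfrak l)$ preserves brackets. By (C2), this implies $fa^*=0$. We view $ff^*$ as a function with values in $\operatorname{Sym}^2\mathfrak l$; it is written $f(\gamma)$ in [M].

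### 1.2 Known results

Drinfeld [D] classified Poisson homogeneous spaces. Lu [Lu] showed that the action Lie algebroid and the cotangent Lie algebroid of a Poisson action form a matched pair. Li-Bland and Meinrenken [LM2] classified Dirac Lie groups, and Robinson [R] classified the Dirac actions on $H/K$ that satisfy an extra transitivity condition.

The general results are the following four theorems of Meinrenken [M].

- **A.** The bundle $\mathbb A$ is a VB-groupoid with units $E_e$, and $E$ is a subgroupoid. A Dirac action is a VB-groupoid action in which $E$ preserves $L$.
- **B.** A Dirac action on $(\mathbb P,L)$ determines an $H$-equivariant Manin pair with underlying bundles $\widehat{\mathbb P}=(\mathfrak h\oplus\mathfrak h^*)\times\mathbb P$ and $\widehat L=\mathfrak h\times L$. The subbundle $\mathfrak h^*\times\mathbb P$ is coisotropic and involutive, and reduction by it recovers $(\mathbb P,L)$.
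- **C.** There is an equivariant bundle map $f:\widehat{\mathbb P}\to\mathfrak d$, compatible with brackets, with $ff^*=\beta$.
- **D.** Dirac actions over $H/K$ are classified by $K$-equivariant Manin pairs of Lie algebras $(\mathfrak n,\mathfrak u)$, with generators $\mathfrak k\subseteq\mathfrak u$, together with $K$-equivariant homomorphisms $f:\mathfrak n\to\mathfrak d$ that extend $\mathfrak k\hookrightarrow\mathfrak h$ and satisfy $ff^*=\beta$.

The only proof of D that I know is the one in [M], from which later work such as [A] quotes the result. It uses duality of VB-groupoids and first develops a parallel theory for Lie algebroids. It then proves B and C, and applies them to identify $\widehat{\mathbb A}$ with $H\times(\mathfrak d\ltimes\mathfrak d^*_\beta)$. The action attached to $(\mathfrak n,\mathfrak u,f)$ is shown to be integrable indirectly, by a coisotropic reduction of $\widehat{\mathbb A}\times\mathfrak n$.

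### 1.3 What is new

**Theorem 1.** *Let $K\subseteq H$ be a closed subgroup, $S$ a $K$-manifold, and $M=H\times_KS$. The following data are equivalent.*

1. *A Manin pair $(\mathbb P,L)$ over $M$, with a Dirac action of $(\mathbb A,E)$ over the natural $H$-action.*
2. *A $K$-equivariant Manin pair $(\mathbb N,U)$ over $S$, with a $K$-equivariant bundle map $f:\mathbb N\to\mathfrak d$ that is compatible with brackets and satisfies $ff^*=\beta$ and $f(j\kappa)=\kappa$ for all $\kappa\in\mathfrak k$.*

*The pair $(\mathbb P,L)$ is the reduction of $(H\times\mathbb N,H\times U)$ by $K$.*

"Equivalent" means that there are constructions in both directions, mutually inverse up to natural isomorphism. No connectedness or compactness is assumed.

The case $S=\mathrm{pt}$ is D. The case $K=H$ gives B and C, together with a converse. Statement A is proved along the way. To my knowledge, the converse and the intermediate cases of Theorem 1 have not been stated before.

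The main contribution is the shorter proof. Its new step is the sufficiency half of Proposition 3, which verifies integrability directly. As a result, D no longer depends on B and C, on the Lie algebroid theory, on VB-groupoid duality, or on the objects $\mathfrak d\ltimes\mathfrak d_\beta^*$ and $\widehat{\mathbb A}$. The classification in [LM2] is not used either. A reader interested only in D may take $S$ to be a point throughout.

Several ingredients come from [M], with antecedents in [LM2, R]: the moment map, the action $\bullet$, the necessity half of Proposition 3, the definitions of $\mathfrak d$ and $\beta$, and the idea of pulling back to a free action. We prove everything we need about them. The only imported results are the general constructions of Courant algebroids recalled next, none of which involves Dirac Lie groups.

## 2. Standard constructions

Vector bundles have constant rank. The fibrewise linear maps defined below are cut out by linear conditions of constant rank, so they are smooth.

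**The Courant tensor** (cf. [LM1, §1.2]). Let $R$ be an anchored Lagrangian subbundle along $Z$. For sections $\sigma_i$ restricting to sections of $R$, put

$$\Upsilon_R(\sigma_1,\sigma_2,\sigma_3)=\langle[\![\sigma_1,\sigma_2]\!],\sigma_3\rangle|_Z .$$

This is totally skew by (C1) and (C2), and pointwise in $\sigma_3$. So it is a section of $\wedge^3R^*$, and it vanishes exactly when $R$ is involutive.

Put $W_Z=a^*(\operatorname{ann}TZ)$. Its fibres are isotropic, and $W_Z^\perp=a^{-1}(TZ)$. Thus $W_Z\subseteq R$. Since $a$ preserves brackets, $\Upsilon_R$ vanishes when one argument lies in $W_Z$.

**Action Courant algebroids** [LM1, §2.3]. Let $\mathbb N\to S$ be a Courant algebroid and $\Phi:N\to S$ a smooth map. Suppose a bundle map $a:\Phi^*\mathbb N\to TN$ lifts the anchor of $\mathbb N$, preserves brackets on $\Gamma(\mathbb N)$, and satisfies $aa^*=0$. Then $\Phi^*\mathbb N$ has a unique Courant algebroid structure with anchor $a$ that extends the metric and bracket of $\Gamma(\mathbb N)$.

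**Reduction** [S, BCG]. Let $p:N\to M$ be a principal $K$-bundle and $\mathbb Q\to N$ a $K$-equivariant Courant algebroid. Let $J$ be the span of the generators. Invariant sections $\sigma$ of $J^\perp$ satisfy $[\![j\kappa,\sigma]\!]=[\![\sigma,j\kappa]\!]=0$. Hence they are closed under the bracket, and the invariant sections of $J$ form an ideal. This makes $\mathbb P=(J^\perp/J)/K$ a Courant algebroid over $M$.

Write $\pi:J^\perp\to\mathbb P$ for the projection. We need three facts.

**(R1)** The map $(\pi,a):J^\perp\to\mathbb P\times_{TM}TN$ is an isomorphism. This holds because $a$ maps $J$ isomorphically onto $\ker Tp$.

**(R2)** If $R\subseteq\mathbb P$ is an anchored Lagrangian subbundle along $Z$, then $\pi^{-1}R$ is one along $p^{-1}Z$, and $\Upsilon_{\pi^{-1}R}=\pi^*\Upsilon_R$. To see this, compute with invariant sections of $J^\perp$. In particular, $L\mapsto\pi^{-1}L$ matches Manin pairs $(\mathbb P,L)$ with $K$-equivariant Manin pairs in $\mathbb Q$.

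**(R3)** Reduction is an equivalence between $K$-equivariant Courant algebroids over $N$ and Courant algebroids over $M$.

The inverse in (R3) is the pull-back of [LM1, §2.2], namely

$$p^!\mathbb P=C/C^\perp,\qquad C=\{(y,v+\alpha)\in\mathbb P\times\mathbb TN: a(y)=Tp(v)\},$$

with the structure induced from the product. The group $K$ acts through $\mathbb TN$, with generators $-\kappa_N$. Here $J^\perp$ consists of the classes of the pairs $(y,v)$, so the reduction is $\mathbb P$.

Conversely, suppose $\mathbb P$ is the reduction of $\mathbb Q$. The map $C\to\mathbb Q$ given by $(\pi z,a(z)+\alpha)\mapsto z+a^*\alpha$ preserves the bilinear forms, and it is onto because $J\cap\ker a=0$. So it induces an isomorphism $p^!\mathbb P\to\mathbb Q$, which preserves anchors, actions and generators. By (R1), it preserves brackets of invariant sections of $J^\perp$. These sections and the sections $a^*d\chi$ span $\mathbb Q$, so it preserves all brackets.

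## 3. The linear algebra of an action

The unit of $\mathbb A$ is an anchored Lagrangian subspace of $\mathbb A_e$, and it contains $E_e$ by (Dir). So it equals $\mathfrak g:=E_e$, and $a(\mathfrak g)=0$.

Let $\mathbb P$ be a vector bundle with a metric over an $H$-manifold $M$. A *linear action* on $\mathbb P$ is a Lagrangian subbundle $R\subseteq\mathbb P\times\overline{\mathbb A}\times\overline{\mathbb P}$, along the graph of the $H$-action, that satisfies the unit and associativity laws:

**(Unit)** We have $y=y'$ if and only if $(\xi,y)\sim y'$ for some $\xi\in\mathfrak g$.

**(Assoc)** There is an $x$ with $(x_1,x_2)\sim x$ and $(x,y)\sim y'$ if and only if there is a $z$ with $(x_2,y)\sim z$ and $(x_1,z)\sim y'$.

A *Courant action* is a linear action that is a Courant morphism. A Dirac action is thus a Courant action satisfying (Dir). Multiplication is a Dirac action on $\mathbb A$, and it also satisfies the mirror image of (Unit).

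Suppose $(\xi,y)\sim y$ and $(\xi',y)\sim y$ with $\xi,\xi'\in\mathfrak g$. Then (Assoc) gives $(\xi,\xi')\sim x$ for some $x$, and the two unit laws of $\mathbb A$ give $\xi=x=\xi'$. So there is a unique $u(y)\in\mathfrak g$ with $(u(y),y)\sim y$. This defines the *moment map* $u:\mathbb P\to\mathfrak g$.

In the same way, define $t,s:\mathbb A\to\mathfrak g$ by $(t(x),x)\sim x$ and $(x,s(x))\sim x$. Both are the identity on $\mathfrak g$. We have

$$(x,y)\sim y'\quad\Longrightarrow\quad s(x)=u(y),\quad t(x)=u(y').\tag{1}$$

Indeed, (Assoc) applied to $(x,s(x))\sim x$ gives $(s(x),y)\sim z$ for some $z$, and $z=y$ by (Unit). Applied to $(t(x),x)\sim x$, it gives $(t(x),z')\sim y'$ for some $z'$, and $z'=y'$. By the mirror argument, $(x_1,x_2)\sim x$ implies $s(x)=s(x_2)$.

For $\mu\in\mathfrak g^*$, (1) shows that $(u^*\mu,t^*\mu,0)$ lies in $R^\perp=R$. Applying (1) to this element, we obtain

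$$(t^*\mu,0)\sim u^*\mu,\qquad st^*=0,\qquad uu^*=c:=tt^*|_e .\tag{2}$$

In particular, $tt^*=c$ on all of $H$.

By (Dir), each $\xi\in\mathfrak g$ satisfies $(x',x)\sim\xi$ with $x'\in E_{h^{-1}}$ and $x\in E_h$, and then $s(x)=t(x')=\xi$. So $s,t:E_h\to\mathfrak g$ are onto, hence isomorphisms. It follows that $\mathbb A_h=E_h\oplus t^*\mathfrak g^*$.

Let $\xi^\ell\in\Gamma(E)$ be the section with $s(\xi^\ell)=\xi$, and put $h\bullet\xi=t(\xi^\ell_h)$. Factoring $\xi^\ell_{gh}$ by (Dir) and using (1) gives

$$\big((h\bullet\xi)^\ell_g,\ \xi^\ell_h\big)\sim\xi^\ell_{gh}.\tag{3}$$

Hence $\bullet$ is a representation of $H$ on $\mathfrak g$. We use the same symbol for its dual and its derivative.

**Lemma 2.** *Linear actions on $\mathbb P$ correspond bijectively to pairs $(\bullet,u)$, where $\bullet$ is a lift of the $H$-action to linear isometries of $\mathbb P$ and $u:\mathbb P\to\mathfrak g$ is an equivariant bundle map with $uu^*=c$. The relation $R$ is the graph of a product $x\circ y$, defined exactly when $s(x)=u(y)$, and given by*

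$$\big(u(y)^\ell_h+t^*\mu\big)\circ y=h\bullet y+u^*\mu .\tag{4}$$

*Condition* (Dir) *holds for a Lagrangian subbundle $L$ if and only if $L$ is $\bullet$-invariant.*

*Proof.* Let $R$ be a linear action and put $\xi=u(y)$. Apply (Assoc) to (3) with $g=h^{-1}$ and to $(\xi,y)\sim y$. This shows that $(\xi^\ell_h,y)$ is related to some element. By (2), so is every pair $(x,y)$ with $s(x)=u(y)$. These pairs form a bundle of rank $\operatorname{rk}\mathbb P+\dim\mathfrak g=\operatorname{rk}R$, so $R$ is a graph over it.

Put $h\bullet y=u(y)^\ell_h\circ y$. Then (4) holds. The map $y\mapsto h\bullet y$ is isometric because $E$ and $R$ are isotropic. By (1), $u$ is equivariant. By (3) and (Assoc), $\bullet$ is an action.

There is exactly one pair $(x,y)\sim y'$ with $x\in E_h$, and it has $y=h^{-1}\bullet y'$. This proves the last assertion. For $\mathbb P=\mathbb A$, relation (3) says that the sections $\xi^\ell$ are $\bullet$-invariant.

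Conversely, given $(\bullet,u)$, define $R$ by (4). It has half the ambient rank. It is isotropic, since $\langle x,x\rangle+\langle y,y\rangle$ and $\langle x\circ y,x\circ y\rangle$ both equal

$$\langle y,y\rangle+2\langle\mu,h\bullet u(y)\rangle+\langle\mu,c\mu\rangle .$$

The law (Unit) is clear. Since $u(x\circ y)=t(x)$, the products $x_1\circ(x_2\circ y)$ and $(x_1\circ x_2)\circ y$ are defined under the same conditions. Let $x_i\in E_{h_i}+t^*\mu_i$ and $\mu=\mu_1+h_1\bullet\mu_2$. By (4) for $\mathbb A$, we have $x_1\circ x_2\in E_{h_1h_2}+t^*\mu$. So both products equal $(h_1h_2)\bullet y+u^*\mu$. ∎

This proves **statement A**, except for the existence of inverses. For $x\in\mathbb A_h$, the element $h^{-1}\bullet x\in\mathbb A_e$ has source $s(x)$, so it equals $s(x)+t^*\mu$ for some $\mu$. By (4), $t(x)^\ell_{h^{-1}}-t^*\mu$ is a left inverse of $x$, and it lies in $E$ if $x$ does. A category in which every arrow has a left inverse is a groupoid.

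## 4. The integrability criterion

Define $\psi=at^*|_e:\mathfrak g^*\to\mathfrak h$, and put $[\xi,\eta]=[\![\xi^\ell,\eta^\ell]\!]_e$ for $\xi,\eta\in\mathfrak g$. A dot denotes the action of the group $TH$ on $TM$, with points identified with zero vectors.

A linear action on a Courant algebroid is anchored exactly when $a(x\circ y)=a(x)\cdot a(y)$. By (4) and linearity, this is equivalent to

$$a(h\bullet y)=a\big(u(y)^\ell_h\big)\cdot a(y),\qquad a(u^*\mu)=\psi(\mu)_M .\tag{5}$$

The second equation is the case $x=t^*\mu|_e$, $y=0$. It holds for $\mathbb A$, so $a(t^*\mu|_h)=\psi(\mu)\cdot h$. Hence it also covers the case $x=t^*\mu|_h$, $y=0$ for every $h$.

**Proposition 3.** *Consider an anchored linear action on a Courant algebroid $\mathbb Q\to N$ that is spanned by its $\bullet$-invariant sections. It is a Courant action if and only if, for all invariant sections $\sigma,\sigma'$, the bracket $[\![\sigma,\sigma']\!]$ is invariant and*

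$$u[\![\sigma,\sigma']\!]=[u\sigma,u\sigma']+a(\sigma)u\sigma'-a(\sigma')u\sigma .\tag{6}$$

Note that the hypothesis holds for the action of $\mathbb A$ on itself.

*Proof. Necessity.* For invariant $\sigma$, define a section of $\mathbb A\times\mathbb Q$ by $\tilde\sigma(h,n)=\big((u\sigma_n)^\ell_h,\sigma_n\big)$. By (4), a section of the form $(h,n)\mapsto(\epsilon(h,n),\sigma_n)$ with $\epsilon(h,n)\in E_h$ is related to $\sigma$ exactly when $\sigma$ is invariant and the section is $\tilde\sigma$.

Expand $u\sigma$ and $u\sigma'$ in a basis of $\mathfrak g$. Since $E$ is isotropic, the Leibniz rule and (C2) give $[\![\tilde\sigma,\tilde\sigma']\!]=(\epsilon,[\![\sigma,\sigma']\!])$, where

$$\epsilon(h,n)=[\![(u\sigma_n)^\ell,(u\sigma'_n)^\ell]\!]_h+\big((a(\sigma)u\sigma'-a(\sigma')u\sigma)(n)\big)^\ell_h\ \in E_h .$$

For a Courant action, this bracket is related to $[\![\sigma,\sigma']\!]$, which is therefore invariant. Applied to $\mathbb A$, this gives $[\![\xi^\ell,\eta^\ell]\!]=[\xi,\eta]^\ell$, so $\mathfrak g$ is a Lie algebra.

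Consequently, for any $\mathbb Q$, we have $\epsilon(h,n)=\phi(n)^\ell_h$, where $\phi$ is the right side of (6). The stated conditions therefore say precisely that $[\![\tilde\sigma,\tilde\sigma']\!]\sim[\![\sigma,\sigma']\!]$. In particular, they are necessary.

*Sufficiency.* By (4), $R$ is spanned by the restrictions of two families of sections:

$$(\sigma,\tilde\sigma)\quad(\sigma\text{ invariant}),\qquad\qquad (u^*\mu,\,t^*\mu,\,0)\quad(\mu\in\mathfrak g^*).$$

The first family is closed under the bracket by assumption. We show that the second is too.

For invariant $\sigma,\sigma'$, the identities (C2), (C1) and (6) give

$$\langle[\![u^*\mu,\sigma]\!],\sigma'\rangle=\big\langle\mu,\ u[\![\sigma,\sigma']\!]-a(\sigma)u\sigma'+a(\sigma')u\sigma\big\rangle=\langle\mu,[u\sigma,u\sigma']\rangle .$$

The two outer expressions are $C^\infty(N)$-linear in $\sigma'$, so they also agree for $\sigma'=u^*\nu$ with $\nu\in\mathfrak g^*$. Now (C1), (5) and the equivariance of $u\sigma$ give

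$$\begin{aligned}\langle[\![u^*\mu,u^*\nu]\!],\sigma\rangle&=\psi(\mu)_N\langle\nu,u\sigma\rangle-\langle u^*\nu,[\![u^*\mu,\sigma]\!]\rangle\\&=\langle\nu,\psi(\mu)\bullet u\sigma\rangle-\langle\mu,[u\sigma,c\nu]\rangle .\end{aligned}$$

The last line has the form $\langle\{\mu,\nu\},u\sigma\rangle$, where $\{\mu,\nu\}\in\mathfrak g^*$ does not depend on $\mathbb Q$. Hence $[\![u^*\mu,u^*\nu]\!]=u^*\{\mu,\nu\}$. The same computation applies to $\mathbb A$ and gives $[\![t^*\mu,t^*\nu]\!]=t^*\{\mu,\nu\}$. So the second family is closed under the bracket.

Among any three of the spanning sections, two belong to the same family. Since $\Upsilon_R$ is totally skew, it vanishes. ∎

## 5. The triple, and actions on $H\times S$

Let $\mathfrak d\subseteq\mathfrak X(H,\mathfrak g)$ be the space of pairs $(X,\phi)$ with

$$X_{gh}=a\big(\phi(h)^\ell_g\big)\cdot X_h,\qquad \phi(gh)=g\bullet\phi(h).\tag{7}$$

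A solution is determined by its value at $e$. The left-invariant vector fields give solutions $(\tau^L,0)$.

The invariant sections of $\mathbb A$ have constant inner products, so by Proposition 3 they form a Lie algebra $\mathfrak q$ with an invariant metric. By (5) and (6), $\sigma\mapsto(a\sigma,t\sigma)$ is a homomorphism $\mathfrak q\to\mathfrak X(H,\mathfrak g)$ with image in $\mathfrak d$. It sends $\xi^\ell$ to a solution with value $(0,\xi)$ at $e$. Thus evaluation at $e$ identifies $\mathfrak d=\mathfrak h\oplus\mathfrak g$, and both summands are subalgebras.

Pull-back by right translations defines an action $\operatorname{Ad}$ of $H$ on $\mathfrak X(H,\mathfrak g)$ by automorphisms. It preserves $\mathfrak d$, and its derivative is $[(\tau^L,0),\cdot]$. Hence $[\mathfrak h,\mathfrak d]\subseteq\mathfrak d$, and $\mathfrak d$ is a Lie algebra. By definition,

$$\operatorname{Ad}_h(X,\phi)=\big(X_h\cdot h^{-1},\ \phi(h)\big)\in\mathfrak h\oplus\mathfrak g .\tag{8}$$

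Define $\beta\in\operatorname{Sym}^2\mathfrak d$ by

$$\beta(\alpha+\mu,\alpha+\mu)=2\langle\alpha,\psi\mu\rangle+\langle\mu,c\mu\rangle,\qquad \alpha\in\mathfrak h^*,\ \mu\in\mathfrak g^*.$$

For $x\in\mathbb A_h$, put $F(x)=(a(x)\cdot h^{-1},t(x))\in\mathfrak d$. Then $FF^*=\beta$ at every $h$, by $aa^*=0$, (5) and (2). By (8), $F(h\bullet x)=\operatorname{Ad}_hF(x)$ for $x\in\mathbb A_e$. So $\beta$ is $H$-invariant. It is also $\mathfrak g$-invariant, because $F|_e$ is the homomorphism $\mathfrak q\to\mathfrak d$ above, whose image contains $\mathfrak g$.

This is the Dirac–Manin triple of [M]. There $\mathfrak d$ is defined as $(TH\times\mathfrak g)/H$, whose elements are the solutions of (7), and $\beta$ is given by the same formula.

Now let $H$ act on $N=H\times S$ by left multiplication on the first factor. Identify $T_hH$ with $\mathfrak h$ by right translation, so that $T_{(h,b)}N\oplus\mathfrak g=\mathfrak d\oplus T_bS$.

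**Proposition 4.** *Courant algebroids $\mathbb Q\to H\times S$ with a Courant action are equivalent to Courant algebroids $\mathbb N\to S$ with a bundle map $f:\mathbb N\to\mathfrak d$ that is compatible with brackets and satisfies $ff^*=\beta$. Explicitly, $\mathbb Q=H\times\mathbb N$ with $g\bullet(h,z)=(gh,z)$, the bracket extends that of $\Gamma(\mathbb N)$, and*

$$(a,u)(h,z)=\big(\operatorname{Ad}_hf(z),\ a_{\mathbb N}(z)\big).\tag{9}$$

*Proof.* First let $\mathbb N\to S$ be any vector bundle with a metric, and let $\mathbb Q=H\times\mathbb N$ with this action $\bullet$. Its invariant sections are the sections of $\mathbb N$.

By (7) and (8), bundle maps $a:\mathbb Q\to TN$ and $u:\mathbb Q\to\mathfrak g$ have the form (9), for some bundle maps $f$ and $a_{\mathbb N}$, exactly when $u$ is equivariant and the first equation of (5) holds. For such maps we make two observations.

(i) The conditions $aa^*=0$, $au^*\mu=\psi(\mu)_N$ and $uu^*=c$ together say that $(a,u)(a,u)^*=\beta$ in $\operatorname{Sym}^2(\mathfrak d\oplus TS)$. Since $\beta$ is $H$-invariant, they are equivalent to $ff^*=\beta$, $fa_{\mathbb N}^*=0$ and $a_{\mathbb N}a_{\mathbb N}^*=0$.

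(ii) The inclusion $\mathfrak d\subseteq\mathfrak X(H,\mathfrak g)$ induces an injective homomorphism $\mathfrak X(S,\mathfrak d)\to\mathfrak X(H\times S,\mathfrak g)$. On $\Gamma(\mathbb N)$, the map $(a,u)$ is the composite of $(a_{\mathbb N},f)$ with this homomorphism. So one of these maps preserves a given bracket on $\Gamma(\mathbb N)$ if and only if the other does.

Given a Courant action on $\mathbb Q$, use $\bullet$ to write $\mathbb Q=H\times\mathbb N$ with $\mathbb N=\mathbb Q|_{\{e\}\times S}$. Then (9) holds. By Proposition 3, $\Gamma(\mathbb N)$ is closed under the bracket. Inner products of its elements are functions on $S$, so the Courant axioms for $\mathbb Q$ restrict to those for $\mathbb N$, with anchor $a_{\mathbb N}$. By (i), $ff^*=\beta$. By (6) and (ii), $f$ is compatible with brackets.

Conversely, given $(\mathbb N,f)$, define $(a,u)$ by (9). By (i) and (ii), $a$ makes $H\times\mathbb N$ an action Courant algebroid, and $uu^*=c$, (5) and (6) hold. Lemma 2 and Proposition 3 then give a Courant action. The two constructions are mutually inverse, by Lemma 2 and the uniqueness of the action Courant algebroid structure. ∎

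## 6. Descent

Let $p:N\to M$ be a principal $K$-bundle with an $H$-action that commutes with $K$. Let $\mathbb Q\to N$ be a $K$-equivariant Courant algebroid with reduction $\mathbb P$.

Call a linear action on $\mathbb Q$ *basic* if $\bullet$ commutes with $K$, the map $u$ is $K$-invariant, and the generators are $\bullet$-invariant sections with $u(j\kappa)=0$.

**Proposition 5.** *Basic Courant actions on $\mathbb Q$ correspond bijectively to Courant actions on $\mathbb P$, by the rule $\pi(x\circ z)=x\circ\pi(z)$ for $z\in J^\perp$.*

*Proof.* We first match the anchored linear actions, and then compare their Courant tensors.

*Lifting.* Let $R$ be an anchored linear action on $\mathbb P$. By (R1), the groupoid $\mathbb A$ acts on $J^\perp=\mathbb P\times_{TM}TN$ by

$$x\circ(y,v)=(x\circ y,\ a(x)\cdot v).$$

For $i=0,1,2$, let $G_i\subseteq\mathbb Q\times\overline{\mathbb A}^{\,i}\times\overline{\mathbb Q}$ be the graph of $(x_1,\dots,x_i,z)\mapsto x_1\circ\cdots\circ x_i\circ z$, and let $Z_i$ be its base. Let $\Lambda_i$ be the preimage under $\pi\times\mathrm{id}\times\pi$ of the corresponding graph for $\mathbb P$.

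Then $\Lambda_i$ is Lagrangian, and $G_i=\Lambda_i\cap W_{Z_i}^\perp$ along $Z_i$. For a Lagrangian subspace $\Lambda$ and an isotropic subspace $W$, the subspace $(\Lambda\cap W^\perp)+W$ is Lagrangian. Therefore, fibre by fibre,

$$G_i+W_{Z_i}\ \text{ is the only anchored Lagrangian containing } G_i .\tag{10}$$

Put $\widetilde R=G_1+W_{Z_1}$. It is the image of a bundle map of constant rank, hence a subbundle.

Composites of anchored Lagrangian relations are fibrewise anchored and Lagrangian. For $\widetilde R$, the two relations compared in (Assoc) both contain $G_2$, and the two compared in (Unit) both contain $G_0$. By (10), both laws hold. The action $\widetilde R$ is basic, because it is $K$-invariant and $0_h\circ(j\kappa)_n=(j\kappa)_{hn}$.

*Descending.* Take a basic anchored linear action on $\mathbb Q$. Then $\bullet$ preserves $J$ and $J^\perp$, the map $u$ vanishes on $J$, and $u^*\mu$ lies in $J^\perp$. So $(\bullet,u)$ descends to $\mathbb P$ and still satisfies $uu^*=c$.

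Lemma 2 gives a linear action $R$ on $\mathbb P$ with $\pi(x\circ z)=x\circ\pi(z)$. It is anchored because $a\circ\pi=Tp\circ a$. The given action contains $G_1$, so it equals $\widetilde R$ by (10). Since $G_1$ projects onto $R$, lifting and descending are mutually inverse.

*Involutivity.* The tensor $\Upsilon_{\widetilde R}$ vanishes when one argument lies in $W_{Z_1}$, so it is determined by its restriction to $G_1$. A section of $G_1$ extends locally to a section of $\Lambda_1$, and then to a section of the ambient bundle. Such extensions compute both $\Upsilon_{\widetilde R}$ and $\Upsilon_{\Lambda_1}$, so these tensors agree on $G_1$.

By (R2) for the group $K\times K$, their common restriction is the pull-back of $\Upsilon_R$ under the fibrewise surjection $G_1\to R$. Hence $\widetilde R$ is involutive if and only if $R$ is. ∎

## 7. Proof of Theorem 1

Let $N=H\times S$, with $K$ acting by $k(h,b)=(hk^{-1},kb)$, so that $M=N/K$. By (R3) and Proposition 5, Courant algebroids over $M$ with a Courant action are equivalent to $K$-equivariant Courant algebroids $\mathbb Q\to N$ with a basic Courant action. Write $\mathbb Q=H\times\mathbb N$ as in Proposition 4. Three pieces of data remain to be translated.

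*The $K$-action.* A lift of the $K$-action to $\mathbb Q$ commutes with $\bullet$ exactly when it has the form $k(h,z)=(hk^{-1},kz)$ for a lift to $\mathbb N$. By (9), it preserves $a$ and $u$ exactly when $a_{\mathbb N}$ and $f$ are $K$-equivariant. By the Leibniz rule, it then preserves the metric and bracket of $\mathbb Q$ exactly when it preserves those of $\mathbb N$.

*The generators.* The section $j\kappa$ is $\bullet$-invariant exactly when it lies in $\Gamma(\mathbb N)$. By (9), the conditions $u(j\kappa)=0$ and $a(j\kappa)=-\kappa_N=(\kappa^L,-\kappa_S)$ then become

$$f(j\kappa)=\kappa,\qquad a_{\mathbb N}(j\kappa)=-\kappa_S .$$

The operators $[\![j\kappa,\cdot]\!]$ and $\frac{d}{dr}\big|_0\exp(r\kappa)$ obey the same Leibniz rule. So they agree on $\Gamma(\mathbb Q)$ if and only if they agree on $\Gamma(\mathbb N)$. Isotropy and equivariance of $j$ mean the same thing in $\mathbb Q$ and in $\mathbb N$.

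*The subbundle $L$.* By Lemma 2, a Courant action is a Dirac action on $(\mathbb P,L)$ exactly when $L$ is $\bullet$-invariant. Equivalently, $\pi^{-1}L=H\times U$ for a subbundle $U\subseteq\mathbb N$. The subbundles $U$ that arise from Lagrangian $L$ are the $K$-invariant Lagrangian ones that contain the generators. By (R2), $L$ is involutive if and only if $H\times U$ is. Computing the Courant tensor on $\Gamma(U)$ shows that this holds if and only if $U$ is involutive. ∎

## 8. The two extreme cases

**Statement D.** Take $S=\mathrm{pt}$. Then $(\mathbb N,U)=(\mathfrak n,\mathfrak u)$ is a Manin pair of Lie algebras, and $f$ is a Lie algebra homomorphism. The map $j:\mathfrak k\to\mathfrak u$ is injective because $f(j\kappa)=\kappa$. So Theorem 1 is exactly D. It also gives Meinrenken's normal form

$$\mathbb P=H\times_K(\mathfrak k^\perp/\mathfrak k),\qquad L=H\times_K(\mathfrak u/\mathfrak k).$$

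The action is (4), with $g\bullet[h,\zeta]=[gh,\zeta]$ and $u[h,\zeta]=\operatorname{pr}_{\mathfrak g}\operatorname{Ad}_hf(\zeta)$.

**Statements B and C.** Take $K=H$ and $S=M$, so that $p(h,m)=hm$. Put $(\widehat{\mathbb P},\widehat L)=(\mathbb N,U)$. By Theorem 1, this is an $H$-equivariant Manin pair with a map $f$ as in C, and every such pair with $f(j\tau)=\tau$ comes from a Dirac action.

It remains to identify the bundles. In the coordinates $(h,hm)$ on $N$, the map $p$ is the second projection. Hence $\mathbb Q=\mathbb TH\times\mathbb P$, with $j\tau=\tau^L$ and $\pi^{-1}L=TH\times L$. Restricting to $h=e$ gives

$$\widehat{\mathbb P}=(\mathfrak h\oplus\mathfrak h^*)\times\mathbb P,\qquad \widehat L=\mathfrak h\times L .$$

By (9), Proposition 5 and the second equation of (5),

$$a_{\widehat{\mathbb P}}(\tau+\alpha,y)=a(y)-\tau_M,\qquad f(\tau+\alpha,y)=\tau+\psi^*\alpha+u(y).$$

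Since $\pi$ is $K$-invariant and $\bullet$-equivariant, the induced $H$-action on $\mathfrak h^\perp/\mathfrak h=\mathbb P$ is $\bullet$.

The subbundle $B=\mathfrak h^*\times\mathbb P$ is coisotropic. It equals $f^{-1}(\mathfrak g)$, so it is involutive, because $\mathfrak g$ is a subalgebra and $f$ is compatible with brackets.

The relation $y\sim(\alpha,y)$, $\alpha\in\mathfrak h^*$, is a Courant morphism $\mathbb P\dashrightarrow\mathbb TH\times\mathbb P$ over $m\mapsto(e,m)$, being the product of $T^*_eH\subseteq\mathbb TH$ with the identity of $\mathbb P$. Hence the projection $B\to\mathbb P$ preserves brackets. It identifies $B/B^\perp$ with $\mathbb P$ and $\widehat L\cap B$ with $L$. This proves statement B.

In particular, $L$ and the action Lie algebroid $\mathfrak h\times M$ spanned by the generators are complementary Lie subalgebroids of $\widehat L$. This is Meinrenken's extension of Lu's matched pair.
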